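# A Short Proof of the Goodness-of-Fit Rates for Binomial Random Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binomial counts with random success probabilities are a standard model for pooling many small studies. Kania, Wasserman and Balakrishnan studied how far, in the 1-Wasserstein distance, the law of these probabilities must be from a reference law before $n$ counts of $t$ trials reveal the difference. We give a short, self-contained proof of their upper and lower bounds, based on one classical identity for Chebyshev polynomials under the arcsine prior. The argument also covers the range of $t$ that they left open: the critical separation has order $\max\{1/t,\,1/\sqrt{t\log n},\,1/\sqrt n\}$ for all $n\ge2$ and $t\ge1$.

**Contents.** 1 Introduction · 2 The minimax framework · 3 Goodness-of-fit testing · 4 Discussion · Supplementary material · References

## 1 Introduction

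A short examination says little about each candidate, but the scores of many candidates can show how ability is spread across the group. Following Lord (1965), one describes the scores of $n$ candidates on $t$ questions by independent pairs

$$p_i\sim\pi,\qquad X_i\mid p_i\sim \mathrm{Bin}(t,p_i),\qquad 1\le i\le n. \tag{1}$$

Only the counts $X_i$ are observed, and the object of interest is the mixing distribution $\pi$.

Estimation of $\pi$ in the 1-Wasserstein distance $W_1$ has been studied one regime at a time. Tian et al. (2017) found the rate $1/t$ for $t\lesssim\log n$. Vinayak et al. (2019) found the rate $1/\sqrt{t\log n}$ for $\log n\lesssim t\lesssim n^{2/9-\delta}$. Musco et al. (2024) extended this to $t\lesssim n^{1/4-\delta}$, and to $t\lesssim n^{1-\delta}$ under a conjecture of Vinayak et al. on Bernstein coefficients.

Kania, Wasserman and Balakrishnan (2025), henceforth KWB, considered the testing problem

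$$H_0:\pi=\pi_0\quad\text{versus}\quad H_1:W_1(\pi,\pi_0)\ge\epsilon \tag{2}$$

for an arbitrary reference $\pi_0$. Their main result has three parts: a guarantee for a plug-in test, a guarantee for a debiased Pearson test, and a lower bound for all tests. Together, these show that the combination of the two tests is optimal outside the range $n^{1/4-\delta}\lesssim t\lesssim n$. This is the result we reprove. We do not treat their separate results on homogeneity testing.

Our tool is the spectrum of the Bernstein–Durrmeyer operator, found by Derriennic (1981) for the uniform weight and given by Berens and Xu (1991) for Jacobi weights. It is also the spectrum of the beta-binomial Gibbs sampler (Diaconis et al., 2008).

The closest statistical work uses the uniform weight. With it, Lee and Kennedy (2026) obtain upper and lower bounds for estimating a smooth mixing density, and Zhang and Amini (2026) do so for a threshold functional. Lin et al. (2026) determine the rate for piecewise polynomial functionals for all $n$ and $t$. For a single kink, their rate is the one in our abstract. These papers estimate one functional at a time, whereas an upper bound for (2) must control all Lipschitz functionals together.

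### 1.1 Summary of main contributions

We answer two questions:

(i) Can the bounds of KWB be proved briefly from first principles?

(ii) What is the critical separation in the remaining range of $t$?

Both answers come from using the arcsine weight, whose eigenfunctions are cosines. Because a cosine is bounded by one, so is its posterior mean, which gives bounded unbiased estimators of the Chebyshev moments. For the same reason, one plus a cosine is a density, which gives the hard alternatives.

Theorems 1–3 below contain the theorems of KWB with the same numbers. The proofs compare as follows.

| Result | Ingredients in KWB | Ingredients here |
|---|---|---|
| Plug-in test | Integrated Bernstein tail bounds and an empirical measure bound | Two variance computations |
| Pearson test | Jackson's theorem, Chebyshev-to-Bernstein coefficient estimates, the minimax theorem for multinomial testing, Poissonization, two regimes | Jackson smoothing, Lemma 1, Markov's inequality |
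| Lower bound | Kravchuk expansions, moment-matching duality, Bernstein's theorem on approximating $\lvert x\rvert$, a separate parametric construction | Lemma 1 and one explicit family |

Theorem 4 answers (ii) with a few more lines. Apart from textbook facts, everything we use is proved here.

**Outline.** Section 2 fixes the framework, Section 3 states the results, and Section 4 discusses them. The proofs are in Appendices A–D.

**Notation.** Throughout, $n\ge2$ and $t\ge1$, and the error levels $\alpha,\beta>0$ satisfy $\alpha+\beta<1$. The constant $C$, and those implicit in $\lesssim$, $\gtrsim$ and $\asymp$, depend only on $\alpha$, $\beta$ and, where it appears, a constant $A$. We set

$$L=\min\left(t,\sqrt{t\log n}\right),\qquad r=\frac1L+\frac1{\sqrt n}\asymp\max\left(\frac1t,\frac1{\sqrt{t\log n}},\frac1{\sqrt n}\right).$$

## 2 The minimax framework

Let $D$ be the set of distributions on $[0,1]$. For $\pi\in D$, write $F_\pi$ for its distribution function, $P_\pi$ for the law of one count, and $E_\pi$ for expectation under (1). The expected and observed fingerprints are the vectors with entries

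$$b_j(\pi)=P_\pi(\{j\}),\qquad \hat b_j=\frac1n\sum_{i=1}^nI(X_i=j),\qquad 0\le j\le t.$$

We use the three standard expressions

$$W_1(\pi,\pi_0)=\inf E|p-q|=\sup_f\int f\,d(\pi-\pi_0)=\int_0^1|F_\pi-F_{\pi_0}|,$$

where the infimum is over couplings of $p\sim\pi$ and $q\sim\pi_0$, and the supremum is over 1-Lipschitz functions.

A test $\psi$ is *valid* if $P_{\pi_0}^n(\psi=1)\le\alpha$. It is *powerful* if $P_\pi^n(\psi=0)\le\beta$ for every $\pi$ in the alternative of (2). The critical separation is

$$\epsilon_*(n,t)=\inf\Big\{\epsilon:\ \sup_{\pi_0\in D}\ \inf_{\psi\text{ valid}}\ \sup_{W_1(\pi,\pi_0)\ge\epsilon}P_\pi^n(\psi=0)\le\beta\Big\}.$$

The test based on a statistic $S$ is

$$\psi_S=I(S>q_\alpha),\qquad q_\alpha=\min\{u:P_{\pi_0}^n(S>u)\le\alpha\}.$$

It is valid by construction, and strictly increasing transformations of $S$ leave it unchanged.

KWB write their plug-in test with $\ge$ in place of $>$. Our power bound holds a fortiori for that version, but validity needs the strict inequality, as $\pi_0=\delta_0$ shows.

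## 3 Goodness-of-fit testing

Sections 3.1 and 3.2 treat the two tests of KWB. Section 3.3 gives the lower bound, and Section 3.4 gives a test that attains it for every $t$.

### 3.1 The plug-in test

Let $\hat\pi=n^{-1}\sum_i\delta_{X_i/t}$. Its error has two sources, the sampling of the $p_i$ and the binomial noise. Their sizes are governed by

$$J(\pi)=\int_0^1\sqrt{F_\pi(1-F_\pi)},\qquad v(\pi)=\int p(1-p)\,d\pi(p).$$

**Theorem 1.** *For every $\pi_0\in D$, the test based on $W_1(\hat\pi,\pi_0)$ is valid, and it is powerful when*

$$\epsilon\ge C\left[\frac{J(\pi_0)}{\sqrt n}+\sqrt{\frac{v(\pi_0)}t}+\frac1n+\frac1t\right].$$

The proof is in Appendix D.1. In the worst case the bound has order $n^{-1/2}+t^{-1/2}$. To improve the second term, we must undo the binomial noise.

### 3.2 The debiased Pearson test

Write $p=(1+\cos\theta)/2$ with $\theta\in[0,\varpi]$, where $\varpi=3.14\ldots$, since the letter $\pi$ is taken. When $\theta$ is uniform, $p$ has the arcsine law $\nu=\mathrm{Beta}(\frac12,\frac12)$. The shifted Chebyshev polynomial

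$$T_k(p)=\cos k\theta$$

has degree $k$. These polynomials are orthogonal under $\nu$, and $\int T_k^2\,d\nu=1/2$ for $k\ge1$. Their posterior means under the prior $\nu$, given one count $X$, are

$$g_k(j)=E_\nu[T_k(p)\mid X=j]\in[-1,1].$$

**Lemma 1.** *For all $k\ge1$ and $p\in[0,1]$,*

$$E_{X\sim\mathrm{Bin}(t,p)}[g_k(X)]=\lambda_kT_k(p),\qquad \lambda_k=\frac{t(t-1)\cdots(t-k+1)}{(t+1)(t+2)\cdots(t+k)}. \tag{3}$$

*Moreover, $0\le\lambda_k\le e^{-k^2/(2t)}$ for all $k$, $\lambda_k=0$ for $k>t$, and $\lambda_k\ge e^{-2k^2/t}$ for $k\le t/2$.*

Identity (3) is the classical one mentioned in the introduction. The $g_k$ are multiples of Hahn polynomials (see Griffiths and Spanò, 2011), but we never need a formula for them.

For $k\le t/2$, the lemma shows that $g_k(X)/\lambda_k$ is unbiased for $T_k(p)$ and bounded by $e^{2k^2/t}$. This replaces the bound $(t+1)e^{k^2/t}$ that KWB take from Vinayak et al. (2019), and it has no factor $t+1$.

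Next, Chebyshev moments control $W_1$. The following is Theorem 1 of Musco et al. (2024), up to rescaling. We include a short proof.

**Lemma 2.** *There is an absolute constant $C_0$ such that, for all real $K>0$ and $\pi,\pi_0\in D$,*

$$W_1(\pi,\pi_0)\le\frac{C_0}K+\Bigg(\sum_{1\le k\le K}\frac{\Delta_k^2}{k^2}\Bigg)^{1/2},\qquad\Delta_k=\int T_k\,d(\pi-\pi_0).$$

To combine the two lemmas, define a seminorm on $\mathbb R^{t+1}$ and a number $\Lambda\ge0$ by

$$\|u\|_*^2=\sum_{1\le k\le L/4}\frac{\langle g_k,u\rangle^2}{k^2\lambda_k^2},\qquad\Lambda^2=\sum_{1\le k\le L/4}\frac1{k^2\lambda_k^2},$$

where $\langle g_k,u\rangle=\sum_jg_k(j)u_j$ and empty sums are zero. Since $|g_k|\le1$, we have $\|u\|_*\le\Lambda\|u\|_1$.

**Corollary 1.** *For all $\pi,\pi_0\in D$,*

$$W_1(\pi,\pi_0)\le\frac{4C_0}L+\|b(\pi)-b(\pi_0)\|_*. \tag{4}$$

*Furthermore,*

$$\Lambda^2\le2+\frac{Ln^{1/4}}t. \tag{5}$$

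These three statements are proved in Appendices A and B.

The debiased Pearson statistic of KWB, which builds on Balakrishnan and Wasserman (2019), is

$$\hat\ell_2=\frac1{t+1}\sum_{j=0}^t\frac1{w_j}\left[\big(\hat b_j-b_j(\pi_0)\big)^2-\frac{\hat b_j(1-\hat b_j)}{n-1}\right],$$

where $w_j=\max\{1/(t+1),\ b_j(\pi_0)(1-b_j(\pi_0))\}$. Corollary 1 is strong enough that a crude analysis of this statistic suffices.

**Theorem 2.** *Fix $A>0$ and suppose that $t\log n\le A\sqrt n$. For every $\pi_0\in D$, the test based on $\hat\ell_2$ is valid, and it is powerful when*

$$\epsilon\ge C\max\left(\frac1t,\frac1{\sqrt{t\log n}}\right).$$

The proof is in Appendix D.1. The hypothesis covers both ranges in Theorem 2 of KWB, namely $t\lesssim\log n$ and $\log n\lesssim t\lesssim n^{1/4-\delta}/(\log n)^{3/8}$.

### 3.3 Lower bounds on the critical separation

Take $\nu$ as the null distribution and perturb it by a single cosine:

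$$d\pi_{a,k}=(1+aT_k)\,d\nu,\qquad0<a\le1,\quad k\ge1. \tag{6}$$

This moves $\nu$ by order $a/k$ in $W_1$. By Lemma 1, the chi-squared divergence between the laws of one count is exactly $a^2\lambda_k/2$. Three choices of $(a,k)$ then give the three terms of the rate.

**Theorem 3.** *For all $n\ge2$ and $t\ge1$,*

$$\epsilon_*(n,t)\gtrsim\max\left(\frac1t,\frac1{\sqrt{t\log n}},\frac1{\sqrt n}\right).$$

The proof is in Appendix D.2.

The optimality statement of KWB follows. Run the tests of Theorems 1 and 2 at level $\alpha/2$, and reject if either rejects. This test is valid by the union bound, and its type II error is at most that of either component. It attains the order $r$ for $t\lesssim\sqrt n/\log n$ by Theorem 2, and for $t\gtrsim n$ by Theorem 1. In between, Theorem 1 shows that it loses at most a factor of order $\sqrt{\log n}$.

### 3.4 A test for every number of trials

Inequality (4) suggests comparing the fingerprints directly in the seminorm $\|\cdot\|_*$.

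**Theorem 4.** *For all $n\ge2$, $t\ge1$ and $\pi_0\in D$, the test based on $\|\hat b-b(\pi_0)\|_*$ is valid, and it is powerful when $\epsilon\ge Cr$. Consequently,*

$$\epsilon_*(n,t)\asymp\max\left(\frac1t,\frac1{\sqrt{t\log n}},\frac1{\sqrt n}\right).$$

The proof is in Appendix D.1. It does not use Theorems 1 and 2, so a reader who wants only the critical separation can skip them.

## 4 Discussion

One sequence of eigenvalues accounts for all three regimes. Frequencies above $t$ are invisible, because $\lambda_k=0$. Frequencies well above $\sqrt{t\log n}$ are lost in the noise, because $n\lambda_k$ is small. Even the first frequency can be measured only to accuracy $n^{-1/2}$. The arcsine law is a hardest null distribution, up to constants, in every regime.

KWB observe that testing is as hard as estimation in this model, and this too holds for all $t$. If $\check\pi$ minimizes $\|\hat b-b(\cdot)\|_*$ over $D$, then (4) gives $W_1(\check\pi,\pi)\le4C_0/L+2\|\hat b-b(\pi)\|_*$. By (7) below, $E_\pi W_1(\check\pi,\pi)\lesssim r$.

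We have not determined whether the combined test of KWB is itself optimal up to constants for $\sqrt n/\log n\ll t\ll n$. Nor have we determined the sharp separation for each individual null distribution.

# Supplementary material

## A Chebyshev polynomials

**Proof of Lemma 1.** We use the standard argument that a symmetric operator which does not raise degrees has the orthogonal polynomials as eigenfunctions, as in Diaconis et al. (2008).

For a polynomial $f$, put

$$\bar f(j)=E_\nu[f(p)\mid X=j],\qquad Mf(p)=E_{X\sim\mathrm{Bin}(t,p)}[\bar f(X)].$$

The operator $M$ is symmetric in $L^2(\nu)$, because

$$\int h\,Mf\,d\nu=E_\nu[h(p)\bar f(X)]=E_\nu[\bar h(X)\bar f(X)].$$

The posterior given $X=j$ is $\mathrm{Beta}(j+\frac12,t-j+\frac12)$. So for $f(p)=p^k$,

$$\bar f(j)=\frac{(j+\frac12)(j+\frac32)\cdots(j+k-\frac12)}{(t+1)(t+2)\cdots(t+k)}.$$

The numerator is monic of degree $k$ in $j$. Expand it in falling factorials and use

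$$E[X(X-1)\cdots(X-m+1)\mid p]=t(t-1)\cdots(t-m+1)\,p^m,$$

which holds for every $m$. This shows that $Mp^k$ equals $\lambda_kp^k$ plus terms of lower degree.

Hence $MT_k-\lambda_kT_k$ has degree less than $k$. It is also orthogonal to every polynomial $h$ of degree less than $k$, since $\int h\,MT_k\,d\nu=\int T_k\,Mh\,d\nu=0$ and $\int hT_k\,d\nu=0$. It therefore vanishes, which is (3).

For $k>t$, the numerator of $\lambda_k$ has a zero factor. For $k\le t$,

$$\lambda_k=\prod_{i=1}^k\Big(1-\frac k{t+i}\Big),\qquad\text{so}\qquad\Big(1-\frac kt\Big)^k\le\lambda_k\le\Big(1-\frac k{2t}\Big)^k.$$

The stated bounds follow from $1-x\le e^{-x}$, and from $1-x\ge e^{-2x}$ for $0\le x\le\frac12$. ∎

## B Wasserstein metric

**Proof of Lemma 2.** We smooth with Jackson's kernel. Let $Z$ have density on $\mathbb R$ proportional to $(\sin(z/4)/z)^4$. It is symmetric, and $C_0=E|Z|$ is finite. Its characteristic function $\varphi$ is a multiple of the fourfold convolution of the indicator of $[-\frac14,\frac14]$, so $\varphi$ vanishes outside $[-1,1]$.

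Given a 1-Lipschitz function $f$ on $[0,1]$, define for $\theta\in\mathbb R$

$$h(\theta)=f\Big(\frac{1+\cos\theta}2\Big),\qquad h_K(\theta)=E\,h(\theta+Z/K).$$

Both functions are even, $2\varpi$-periodic and $\frac12$-Lipschitz, and $|h-h_K|\le C_0/(2K)$. The smoothing multiplies the $k$th Fourier coefficient by $\varphi(k/K)$, so

$$h_K(\theta)=\sum_{0\le k\le K}a_k\cos k\theta.$$

Since $|h_K'|\le\frac12$, Parseval's identity gives $\sum_kk^2a_k^2\le\frac12$. As $f$ is uniformly within $C_0/(2K)$ of $\sum_ka_kT_k$,

$$\int f\,d(\pi-\pi_0)\le\frac{C_0}K+\sum_{1\le k\le K}(ka_k)\frac{\Delta_k}k.$$

Apply the Cauchy–Schwarz inequality and take the supremum over $f$. ∎

**Proof of Corollary 1.** Integrating (3) against $\pi-\pi_0$ gives $\langle g_k,b(\pi)-b(\pi_0)\rangle=\lambda_k\Delta_k$. Thus (4) is Lemma 2 with $K=L/4$.

For $k\le L/4$, we have $k\le t/2$ and $x:=4k^2/t\le\frac14\log n$. By Lemma 1,

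$$\frac1{k^2\lambda_k^2}\le\frac{e^x}{k^2}\le\frac{1+xe^x}{k^2}\le\frac1{k^2}+\frac{4n^{1/4}}t.$$

Summing over $1\le k\le L/4$ gives (5). ∎

## C A general upper bound

Say that a test *misses* $\pi$ if its type II error at $\pi$ exceeds $\beta$. To show that a test is powerful for $\epsilon\ge C\rho$, where $\rho>0$, it suffices to show that every missed $\pi$ satisfies $W_1(\pi,\pi_0)\lesssim\rho$.

**Lemma 3.** *Let $S$ be a statistic, and let $d,s:D\to[0,\infty)$ satisfy $d(\pi_0)=0$ and $E_\pi|S-d(\pi)|\le s(\pi)$ for all $\pi$. If $\psi_S$ misses $\pi$, then*

$$d(\pi)\le\frac{s(\pi_0)}\alpha+\frac{s(\pi)}\beta.$$

**Proof.** Markov's inequality under $\pi_0$ gives $q_\alpha\le s(\pi_0)/\alpha$. If the conclusion fails, then $S\le q_\alpha$ forces $|S-d(\pi)|>s(\pi)/\beta$. By Markov's inequality under $\pi$, this event has probability at most $\beta$. ∎

## D Critical separation for goodness-of-fit testing

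### D.1 Upper bounds

All three tests are valid by construction. For power, each proof applies Lemma 3.

**Proof of Theorem 1.** Take $S=W_1(\hat\pi,\pi_0)$ and $d=d(\pi)=W_1(\pi,\pi_0)$. Like KWB, we pass through $\tilde\pi=n^{-1}\sum_i\delta_{p_i}$ and then localize at $\pi_0$. The triangle inequality gives $|S-d|\le W_1(\hat\pi,\tilde\pi)+W_1(\tilde\pi,\pi)$. Couple $X_i/t$ with $p_i$, and bound each mean absolute deviation by a standard deviation:

$$E_\pi|S-d|\le E_\pi\Big|\frac{X_1}t-p_1\Big|+\int_0^1E_\pi|F_{\tilde\pi}-F_\pi|\le\sqrt{\frac{v(\pi)}t}+\frac{J(\pi)}{\sqrt n}=:s(\pi).$$

The estimate of the second term is that of Bobkov and Ledoux (2019).

The map $x\mapsto x(1-x)$ is 1-Lipschitz on $[0,1]$. Therefore

$$v(\pi)\le v(\pi_0)+d,\qquad J(\pi)\le J(\pi_0)+\int_0^1|F_\pi-F_{\pi_0}|^{1/2}\le J(\pi_0)+\sqrt d.$$

Put $\kappa=1/\alpha+1/\beta$. By Lemma 3, a missed $\pi$ satisfies

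$$d\le\kappa s(\pi_0)+\kappa\sqrt d\,\Big(\frac1{\sqrt t}+\frac1{\sqrt n}\Big)\le\kappa s(\pi_0)+\frac d2+\kappa^2\Big(\frac1t+\frac1n\Big).$$

Hence $d\lesssim s(\pi_0)+1/t+1/n$. ∎

**Proof of Theorem 2.** Let $\|u\|_w^2=\sum_ju_j^2/w_j$ and $\eta=(t+1)/(n-1)\le4t/n$. Since $1/w_j\le t+1$,

$$0\le\sum_j\frac{\hat b_j(1-\hat b_j)}{(n-1)w_j}\le\eta,\qquad E_\pi\|\hat b-b(\pi)\|_w^2\le\sum_j\frac{b_j(\pi)}{nw_j}\le\eta.$$

By the first bound, $S=\sqrt{(t+1)\hat\ell_2+\eta}$ is well defined and lies within $\sqrt\eta$ of $\|\hat b-b(\pi_0)\|_w$. It defines the same test as $\hat\ell_2$. By the second bound, Lemma 3 applies with $d(\pi)=\|b(\pi)-b(\pi_0)\|_w$ and $s=2\sqrt\eta$. So a missed $\pi$ has $d(\pi)\lesssim\sqrt{t/n}$.

As $\sum_jw_j\le2$, the Cauchy–Schwarz inequality gives $\|u\|_*\le\Lambda\|u\|_1\le\sqrt2\,\Lambda\|u\|_w$. By (4), a missed $\pi$ therefore satisfies

$$W_1(\pi,\pi_0)\lesssim\frac1L+\Lambda\sqrt{\frac tn}.$$

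The last term is $\lesssim1/L$. Indeed, (5) and $L^2\le t\log n\le A\sqrt n$ give

$$\frac{L^2\Lambda^2t}n\le\frac{2L^2t}n+\frac{L^3}{n^{3/4}}\le\frac{2A^2}{\log2}+A^{3/2}.\qquad ∎$$

**Proof of Theorem 4.** Each $\langle g_k,\hat b\rangle=n^{-1}\sum_ig_k(X_i)$ is an average of independent variables in $[-1,1]$. Its mean is $\langle g_k,b(\pi)\rangle$ and its variance is at most $1/n$. Using (5), $L/t\le(\log n)/L$ and $\log n\le2n^{1/4}$, we get

$$E_\pi\|\hat b-b(\pi)\|_*^2\le\frac{\Lambda^2}n\le\frac2n+\frac2{L\sqrt n}\le2r^2. \tag{7}$$

So Lemma 3 applies to $S=\|\hat b-b(\pi_0)\|_*$ with $d(\pi)=\|b(\pi)-b(\pi_0)\|_*$ and $s=\sqrt2\,r$. A missed $\pi$ has $d(\pi)\lesssim r$, and then $W_1(\pi,\pi_0)\lesssim r$ by (4). The matching lower bound is Theorem 3. ∎

### D.2 Lower bounds

**Proof of Theorem 3.** We use Le Cam's two-point method (Tsybakov, 2009, Chapter 2) with $\pi_0=\nu$ and $\pi=\pi_{a,k}$ from (6). The latter is a probability distribution because $|T_k|\le1$ and $\int T_k\,d\nu=0$.

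*Separation.* At $x=(1+\cos\theta)/2$,

$$F_\nu(x)-F_\pi(x)=\frac a\varpi\int_0^\theta\cos ku\,du=\frac{a\sin k\theta}{\varpi k}.$$

Therefore

$$W_1(\pi,\nu)=\frac a{2\varpi k}\int_0^\varpi|\sin k\theta|\sin\theta\,d\theta\ge\frac a{2\varpi k}\int_0^\varpi\sin^2k\theta\,\sin^2\theta\,d\theta\ge\frac a{8k}.$$

The last step holds because the integrand is $\frac14(1-\cos2k\theta)(1-\cos2\theta)$, whose average is at least $\frac14$.

*Divergence.* By Bayes' rule, $b_j(\pi)/b_j(\nu)=1+ag_k(j)$. The definition of $g_k$ and (3) then give

$$\chi^2(P_\pi,P_\nu)=a^2E_\nu[g_k(X)^2]=a^2E_\nu[T_k(p)g_k(X)]=a^2\lambda_k\int T_k^2\,d\nu=\frac{a^2\lambda_k}2.$$

Lee and Kennedy (2026) use the analogous quadratic form for the uniform prior.

Put $\gamma=1-\alpha-\beta\in(0,1)$ and suppose that $na^2\lambda_k\le\gamma^2$. Then the total variation distance between $P_\pi^n$ and $P_\nu^n$ is at most

$$\frac12\sqrt{\big(1+a^2\lambda_k/2\big)^n-1}\le\frac12\sqrt{e^{\gamma^2/2}-1}\le\frac\gamma2.$$

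Every valid test thus has type II error at least $1-\alpha-\gamma/2>\beta$ at $\pi$. We have shown that

$$na^2\lambda_k\le\gamma^2\quad\Longrightarrow\quad\epsilon_*(n,t)\ge\frac a{8k}.$$

*Choice of parameters.* By Lemma 1, each row below meets this condition for all $n\ge2$ and $t\ge1$.

| $a$ | $k$ | Reason | Order of $a/k$ |
|---|---|---|---|
| $1$ | $t+1$ | $\lambda_k=0$ | $1/t$ |
| $1$ | $\big\lceil\sqrt{2t\log(n/\gamma^2)}\,\big\rceil$ | $\lambda_k\le e^{-k^2/(2t)}\le\gamma^2/n$ | $1/\sqrt{t\log n}$ |
| $\gamma/\sqrt n$ | $1$ | $\lambda_1\le1$ | $1/\sqrt n$ |

Taking the largest of the three bounds proves the theorem. ∎
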